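\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\spec}{\textnormal{\textsc{Spec}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\ntime}[1]{\mathrm{NTIME}[#1]}
\newcommand{\soe}{\mathrm{SO}\exists}
\newcommand{\pow}{\mathsf{POW}}
\newcommand{\suc}{\mathsf{SUC}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\vx}{{\bar{x}}}

\title{A short proof of the variable hierarchy of first-order spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\spec_k$ be the class of spectra of relational first-order sentences
with at most $k$ variables. Kopczy\'nski and Tan proved that
$\spec_k\subsetneq\spec_{2k+2}$ for every $k\geq 3$.
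We give a short, self-contained proof of the stronger statement
$\spec_k\subsetneq\spec_{2k}$, which needs no time bound sharper than ``polynomial''.
It also yields their reduction of Asser's problem to three variables and binary relations.
With one further translation of formulas we obtain $\spec_k\subsetneq\spec_{k+1}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a first-order sentence $\phi$, let $\spec(\phi)$ be the set of sizes of its finite models.
Such sets are called \emph{spectra}, and they form the class $\spec$.
Scholz asked for a description of this class~\cite{Scholz52},
and Asser asked whether it is closed under complement~\cite{Asser55}.
Jones and Selman~\cite{JS74} and Fagin~\cite{Fagin74} answered the first question:
written in binary, the spectra are the sets in $\NE=\bigcup_c\ntime{2^{cn}}$.
Asser's question is therefore whether $\NE=\mbox{co-}\NE$.

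This paper concerns the classes
$$
\spec_k \ = \ \{\spec(\phi)\mid \phi \mbox{ has at most $k$ distinct variables}\}.
$$
Here sentences may use equality and relation symbols of any arity, but no function symbols,
and a variable may be quantified many times.
Kopczy\'nski and Tan~\cite{KT15} refuted the conjecture that these classes stop growing at $k=3$,
by proving that $\spec_k\subsetneq\spec_{2k+2}$ for every $k\geq 3$.

We give a simpler proof, which even shows that $\spec_k\subsetneq\spec_{2k}$
(Theorem~\ref{theo:main}).
Let $\NP_1$ be the class of sets of positive integers whose unary representations are in $\NP$,
and write $A^{(d)}=\{n^d\mid n\in A\}$. There are three ingredients.
\begin{itemize}\itemsep=0pt
\item
If $A^{(2)}\in\spec_k$, then $A\in\spec_{2k}$: replace each variable by a pair.
\item
Some set $D\in\NP_1$ is not in $\spec_k$: diagonalise.
\item
For large $d$, the set $D^{(d)}$ is in $\spec_3$:
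the padding leaves room to write down a whole computation.
\end{itemize}
So the sequence $D,D^{(2)},D^{(4)},\ldots$ starts outside $\spec_k$ and later enters it.
The set just before the entry is in $\spec_{2k}$ but not in $\spec_k$.
All three ingredients are proved in full below.

Section~\ref{sec:related} compares the argument with earlier work.
Section~\ref{sec:short} contains the whole proof, and also recovers the second result
of~\cite{KT15}, on Asser's question.
The remaining sections are additions.
Section~\ref{sec:finer} shows that a single extra variable already gives new spectra,
Section~\ref{sec:soe} carries this over to existential second-order logic,
and Section~\ref{sec:conclusion} has some closing remarks.

\section{Related works}
\label{sec:related}

The survey~\cite{DJMM12} describes the history of the spectrum problem.
The separations $\spec_1\subsetneq\spec_2\subsetneq\spec_3$ are discussed there
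and in~\cite{KT15}, so we consider only $k\geq 3$.

The proof of Kopczy\'nski and Tan is the chain
$$
\spec_k\ \subseteq\ \ntime{n^2 2^{kn}}\ \subsetneq\ \ntime{2^{(k+1/2)n}}\ \subseteq\ \spec_{2k+2},
$$
where $n$ is the length of the input in binary.
The first link is a bound of Grandjean~\cite{Grandjean84,GO04},
which they also derive from a normal form and a sorting algorithm.
The second is the non-deterministic time hierarchy theorem~\cite{Cook73}.
The third simulates a multi-tape machine on a grid indexed by tuples.
It needs axioms for the binary expansion of the size of the universe,
and further axioms for addition, multiplication and square roots,
which let one variable hold two half-size coordinates.
Both outer links have to be sharp, since their exponents determine the result.
In our proof the number of variables comes from the first ingredient alone.
Any polynomial loss in the other two is harmless,
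so brute-force evaluation and a one-tape machine with unary input suffice.

The individual techniques are classical.
Replacing variables by tuples is folklore.
Our diagonalisation is the delayed diagonalisation of \v{Z}\'ak~\cite{Zak83},
applied to sentences in place of machines.
The computation table goes back to~\cite{Cook71,JS74,Fagin74},
and Proposition~\ref{prop:table} is a padded, and hence easier, form of
the three-variable simulation in~\cite[Proposition~3.1]{KT15}.
Amplifying a collapse by padding is the method of Cook~\cite{Cook73}.
For spectra, the closest precedent is Fagin's work on the arity hierarchy~\cite{Fagin75}.
He showed that every spectrum $A$ has a power $A^{(d)}$ definable with one binary relation,
and that the arity hierarchy collapses if two consecutive levels agree.
What we add is the observation that padding of this kind settles the variable hierarchy,
together with the translation in Section~\ref{sec:finer}.

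When function symbols are allowed, every additional variable is known to give new spectra,
by work of Pudl\'ak, Grandjean and Olive~\cite{Pudlak75,Grandjean84,Grandjean85,GO04}.
Eliminating function symbols costs variables, so that result does not transfer directly.
We are not aware of an earlier proof of $\spec_k\subsetneq\spec_{k+1}$ in the relational case.

\section{A short proof of the hierarchy}
\label{sec:short}

Universes are non-empty, $\bbN^+$ is the set of positive integers, and $[n]=\{0,\ldots,n-1\}$.
We write $\spec_3^{bin}$ for the class of spectra of three-variable sentences
whose relation symbols are all binary.

\begin{proposition}
\label{prop:root}
If $B\in\spec_k$ and $d\geq 1$, then $\{n\mid n^d\in B\}\in\spec_{dk}$.
In particular, $A^{(d)}\in\spec_k$ implies $A\in\spec_{dk}$.
\end{proposition}
\begin{proof}
In a $k$-variable sentence with spectrum $B$, replace each variable by a $d$-tuple of variables,
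each $r$-ary symbol by a $dr$-ary one, and each equality by $d$ equalities.
A model of the new sentence with universe $U$ is the same thing as
a model of the old one with universe $U^d$.
\end{proof}

Next, fix $k$, and let $\phi$ be a $k$-variable sentence with $s$ atoms.
Over the universe $[n]$ each atom has at most $n^k$ instances,
so the truth of $\phi$ depends on at most $sn^k$ bits of the structure.
Given these bits, we can evaluate $\phi$ in time polynomial in $n$ and the length of $\phi$,
by tabulating each subformula on all $n^k$ assignments.
Guessing the bits shows that $\spec_k\subseteq\NP_1$.

\begin{proposition}
\label{prop:diag}
For every $k\geq 1$, there is a set $D\in\NP_1$ such that $D\notin\spec_k$.
\end{proposition}
\begin{proof}
List the $k$-variable sentences as $\phi_1,\phi_2,\ldots$, so that
$\phi_i$ has at most $i$ atoms and is computable in time polynomial in $i$.
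(Read the binary digits of $i$ as a sentence, with a fixed one-atom sentence as the default.)
Let $t_1=1$ and $t_{i+1}=2^{t_i^{k+1}}$, and note that $t_i\geq i$.
For $t_i\leq n<t_{i+1}$, define
$$
n\in D \quad\iff\quad
\begin{cases}
\ n+1\in\spec(\phi_i) & \mbox{if } n+1<t_{i+1},\\
\ t_i\notin\spec(\phi_i) & \mbox{if } n+1=t_{i+1}.
\end{cases}
$$
From $n$ we can find $i$, $\phi_i$ and the relevant case in time polynomial in $n$.
In the first case we guess the bits of a model and evaluate $\phi_i$.
In the second case there are at most $2^{i\,t_i^k}\leq t_{i+1}=n+1$ choices of the bits,
and we try them all. Hence $D\in\NP_1$.

If $D=\spec(\phi_i)$, the definition gives the contradiction
\[
t_i\in D \iff t_i+1\in D \iff \cdots \iff t_{i+1}-1\in D \iff t_i\notin D. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:table}
If $A\in\NP_1$, then $A^{(d)}\in\spec_3^{bin}$ for all sufficiently large $d$.
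\end{proposition}
\begin{proof}
By the certificate definition of $\NP$, there are a polynomial $q$ and
a deterministic machine $M$, with a single one-way infinite tape, that behave as follows.
Started on $\#^n w$, where $w$ is any infinite sequence of bits, $M$ halts within $q(n)$ steps;
and it accepts for some $w$ if and only if $n\in A$.
(It takes a prefix of $w$ as the certificate and ignores the rest.)
Take any $d$ such that $n^d>q(n)$ for all $n\geq 2$.
We construct a sentence $\Phi$ in the variables $x,y,z$, in two parts.

\medskip
\noindent{\bf Making the size of the universe a $d$-th power.}
We use binary symbols $R,P_1,\ldots,P_d$, and regard $R$ as a set by writing $R(x)$ for $R(x,x)$.
Let $E_{i,j}(x,y)$ abbreviate $\exists z\,(P_i(x,z)\wedge P_j(y,z))$.
In all abbreviations, the bound variable is renamed to one that is not an argument.
Let $\pow_d$ be the conjunction, over $1\leq i\leq d$, of
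\begin{align*}
&\forall x\,\exists y\,\big(R(y)\wedge\forall z\,(P_i(x,z)\Leftrightarrow z=y)\big),\\
&\forall x\,\forall y\,\big(\textstyle\bigwedge_{j}E_{j,j}(x,y)\Rightarrow x=y\big),\\
&\forall x\,\forall z\,\big(R(z)\Rightarrow\exists y\,(P_i(y,z)\wedge\textstyle\bigwedge_{j\neq i}E_{j,j}(x,y))\big).
\end{align*}
The first line makes $P_i$ the graph of a function $p_i$ from the universe $U$ to $R$.
The second says that $(p_1,\ldots,p_d):U\to R^d$ is injective.
The third says that its image is closed under changing one coordinate, and so is all of $R^d$.
Thus $\pow_d$ holds exactly when $(p_1,\ldots,p_d)$ is a bijection, and then $|U|=|R|^d$.

\medskip
\noindent{\bf Writing down the run.}
Let $n\geq 2$ and $N=n^d$. A run of $M$ on $\#^n w$ fits in the table $[N]\times[N]$.
The \emph{label} of $(x,y)$ is the symbol in cell $x$ after $y$ steps,
paired with the state if the head is on that cell; a halting configuration is repeated.
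The label of $(x,y+1)$ is a fixed function $\delta(a,b,c)$ of the labels $a,b,c$ of
$(x-1,y)$, $(x,y)$, $(x+1,y)$, where a position outside the table counts as $\bot$.

Take a binary symbol $<$ and a binary symbol $L_a$ for each label $a$, and abbreviate
\begin{align*}
\suc(x,y) &:= x<y\wedge\neg\exists z\,(x<z\wedge z<y),\\
L^-_a(x,y) &:= \exists z\,(\suc(z,x)\wedge L_a(z,y)), & L^-_\bot(x,y) &:= \neg\exists z\ z<x,\\
L^+_a(x,y) &:= \exists z\,(\suc(x,z)\wedge L_a(z,y)), & L^+_\bot(x,y) &:= \neg\exists z\ x<z.
\end{align*}
The sentence $\Phi$ consists of $\pow_d$ and the following three-variable axioms.
\begin{enumerate}\itemsep=0pt
\item
The relation $<$ is a linear order, $R$ is an initial segment,
and each pair $(x,y)$ satisfies exactly one $L_a$.
\item
In the first row, the first cell has label $(\#,\mbox{initial state})$,
the other cells in $R$ have label $\#$, and each remaining cell has label $0$ or $1$.
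\item
For all $a,b,c$:
$\ \forall x\forall y\forall z\,\big(L^-_a(x,y)\wedge L_b(x,y)\wedge L^+_c(x,y)\wedge\suc(y,z)
\Rightarrow L_{\delta(a,b,c)}(x,z)\big)$.
\item
Some pair has a label containing the accepting state.
\end{enumerate}
A finite model with $|R|=n\geq 2$ has $n^d$ elements.
By induction on the rows, its labels are the table of a run on some $\#^n w$.
This run accepts, so $n\in A$.
Conversely, if $n\in A$ and $n\geq 2$, we get a model on $[n^d]$ from the usual order,
the set $R=[n]$, the base-$n$ digits as $p_1,\ldots,p_d$, and the table of an accepting run.
So $\spec(\Phi)$ and $A^{(d)}$ can differ only at $1$.
We correct this by adding the disjunct $\forall x\forall y\ x=y$, or its negation as a conjunct.
\end{proof}

The hierarchy follows at once.

\begin{theorem}
\label{theo:main}
If $k\geq 3$, then $\spec_k\subsetneq\spec_{2k}$. In particular, $\spec_k\subsetneq\spec_{2k+2}$.
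\end{theorem}
\begin{proof}
Take $D$ from Proposition~\ref{prop:diag}.
In the sequence $D,D^{(2)},D^{(4)},\ldots$ the first set is not in $\spec_k$,
while all sufficiently late ones are, by Proposition~\ref{prop:table}.
So some set $A$ in the sequence has $A\notin\spec_k$ and $A^{(2)}\in\spec_k$.
By Proposition~\ref{prop:root}, $A\in\spec_{2k}$.
\end{proof}

The same propositions give the second result of~\cite{KT15}.

\begin{corollary}
\label{cor:asser}
$\spec$ is closed under complement if and only if
the complement of every set in $\spec_3^{bin}$ is a spectrum.
\end{corollary}
\begin{proof}
Only the ``if'' direction needs an argument. Let $A$ be a spectrum.
Then $A\in\NP_1$, so $A^{(d)}\in\spec_3^{bin}$ for some $d$, and
$B=\bbN^+-A^{(d)}$ is a spectrum by assumption.
By Proposition~\ref{prop:root}, so is $\{n\mid n^d\in B\}=\bbN^+-A$.
\end{proof}

\section{A hierarchy with steps of one variable}
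\label{sec:finer}

Halving the exponent doubled the number of variables.
We now show that lowering it from $d+1$ to $d$ costs only one variable, provided $d\geq k$.
Each of the $k$ variables loses one base-$n$ digit, and the new variable stores all $k$ lost digits.
It stores them in sorted order, so that it need not change
when the arguments of an atom are permuted.

\begin{proposition}
\label{prop:step}
Let $d\geq k\geq 3$. If $A^{(d+1)}\in\spec_k$, then $A^{(d)}\in\spec_{k+1}$.
\end{proposition}
\begin{proof}
Let $\phi$ have spectrum $A^{(d+1)}$, and be written with $\neg,\wedge,\exists$
and the variables $v_1,\ldots,v_k$.
We construct a sentence $\Phi$ in the variables $x_1,\ldots,x_k,z$.
Below, $\pi,\rho,\sigma$ range over the permutations of $\{1,\ldots,k\}$.

\medskip
\noindent{\bf Preparing the atoms.}
We may assume that every atom of $\phi$ is an equality or has the form
$T(v_{\sigma(1)},\ldots,v_{\sigma(k)})$.
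To see this, let $S$ be an $r$-ary symbol.
For each partition $e$ of $\{1,\ldots,r\}$ into $m\leq k$ classes,
with least elements $j_1<\cdots<j_m$, take a new $k$-ary symbol $S_e$.
Say that an $r$-tuple has \emph{pattern} $e$ if two of its entries are equal
exactly when their positions are in the same class.
Replace each atom $S(u_1,\ldots,u_r)$ by
$$
\bigvee_e\ \Big(\mbox{``$(u_1,\ldots,u_r)$ has pattern $e$''}\ \wedge\
\exists\bar w\ S_e(u_{j_1},\ldots,u_{j_m},\bar w)\Big).
$$
Here $e$ ranges over the partitions that keep together all positions holding the same variable.
Thus $u_{j_1},\ldots,u_{j_m}$ are distinct variables, and $\bar w$ lists the other $k-m$.
Given $S$, we can choose the $S_e$ so that all these replacements preserve truth,
and given the $S_e$, we can choose such an $S$. So the spectrum does not change.

\medskip
\noindent{\bf Representing a larger structure.}
The sentence $\Phi$ contains $\pow_d$, the axioms of a linear order $<$,
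and a three-variable axiom defining the set
$$
Z \ = \ \{z\in U\mid p_1(z)\leq\cdots\leq p_k(z)=p_{k+1}(z)=\cdots=p_d(z)\}.
$$
If $|R|=n$, then $U$ has $n^d$ elements and $W=U\times R$ has $n^{d+1}$.
For $\vx\in U^k$ and $z\in Z$, let
$$
\langle\vx,z\rangle_\pi \ = \
\big((x_1,p_{\pi(1)}(z)),\ldots,(x_k,p_{\pi(k)}(z))\big)\ \in\ W^k.
$$
Every tuple in $W^k$ has this form, as we see by sorting its second components.
The tuple determines $\vx$ and $z$, and it determines $\pi$ up to ties among the $p_i(z)$.
For each symbol $T$ of $\phi$ we take $(k+1)$-ary symbols $T_\pi$,
and for all $\pi,\rho$ we add the axiom
$$
\forall\vx\,\forall z\ \Big(Z(z)\wedge\bigwedge_i E_{\pi(i),\rho(i)}(z,z)
\ \Rightarrow\ \big(T_\pi(\vx,z)\Leftrightarrow T_\rho(\vx,z)\big)\Big).
$$
Under these axioms, the rule ``$\langle\vx,z\rangle_\pi\in T$ if and only if $T_\pi(\vx,z)$''
defines a relation $T\subseteq W^k$, and every relation $T\subseteq W^k$ arises in this way.

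\medskip
\noindent{\bf Translating the formulas.}
For each subformula $\psi$ of $\phi$ and each $\pi$, define $\psi_\pi(\vx,z)$ as follows.
The translation commutes with $\neg$ and $\wedge$, and
\begin{align*}
(v_i=v_j)_\pi &:= x_i=x_j\wedge E_{\pi(i),\pi(j)}(z,z),\\
T(v_{\sigma(1)},\ldots,v_{\sigma(k)})_\pi &:= T_{\pi\circ\sigma}(x_{\sigma(1)},\ldots,x_{\sigma(k)},z),\\
(\exists v_i\,\psi)_\pi &:= \bigvee_\rho\ \exists x_i\,\Big(Z(x_i)\wedge
\bigwedge_{j\neq i}E_{\pi(j),\rho(j)}(z,x_i)\wedge
\exists z\,\big(z=x_i\wedge\exists x_i\,\psi_\rho\big)\Big).
\end{align*}
We claim that, for $z\in Z$, the formula $\psi_\pi(\vx,z)$ holds in $U$ if and only if
$\psi$ holds in $W$ at $\langle\vx,z\rangle_\pi$.
For atoms and connectives this is immediate from the definitions.
In the quantifier clause the old value of $x_i$ is no longer needed,
so $x_i$ first holds an element $z'\in Z$ with $p_{\rho(j)}(z')=p_{\pi(j)}(z)$ for all $j\neq i$.
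This element is copied into $z$, and then $x_i$ is chosen afresh.
The tuples $\langle\vx',z'\rangle_\rho$ reached in this way are exactly those that
agree with $\langle\vx,z\rangle_\pi$ outside position $i$. The claim follows by induction.

The last conjunct of $\Phi$ is $\exists\vx\,\exists z\,(Z(z)\wedge\phi_{\mathrm{id}})$.
Then $\spec(\Phi)=\{n^d\mid n^{d+1}\in\spec(\phi)\}=A^{(d)}$.
\end{proof}

\begin{theorem}
\label{theo:strict}
If $k\geq 3$, then $\spec_k\subsetneq\spec_{k+1}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:diag}, there is $D\in\NP_1$ outside $\spec_{k^2}$.
Then $D^{(k)}\notin\spec_k$ by Proposition~\ref{prop:root},
while $D^{(d)}\in\spec_k$ for all large $d$ by Proposition~\ref{prop:table}.
So for some $d\geq k$ we have $D^{(d)}\notin\spec_k$ and $D^{(d+1)}\in\spec_k$.
By Proposition~\ref{prop:step}, $D^{(d)}\in\spec_{k+1}$.
\end{proof}

\section{Translating the results to $\soe$}
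\label{sec:soe}

Let $\soe(\mathrm{var}\ k)$ be the class of properties of finite structures
defined by sentences $\exists\bar S\,\psi$, where $\bar S$ is a list of relation symbols
and $\psi$ is first-order with at most $k$ variables.
Kopczy\'nski and Tan also separate levels $k$ and $2k+2$ of this hierarchy.
Theorem~\ref{theo:strict} gives
$$
\soe(\mathrm{var}\ k)\ \subsetneq\ \soe(\mathrm{var}\ k+1)\qquad (k\geq 3)
$$
over any relational input vocabulary.
Indeed, let $A\in\spec_{k+1}-\spec_k$.
The property ``the size of the universe is in $A$'' belongs to $\soe(\mathrm{var}\ k+1)$.
If $\exists\bar S\,\psi$ defined it with $k$ variables, then $\psi$ would have spectrum $A$,
which is impossible.
The same holds over strings with a successor relation.
There we add to $\psi$ three-variable axioms saying that
this relation is the successor of a linear order.

\section{Concluding remarks}
\label{sec:conclusion}

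The collapse to three variables was conjectured because three variables can describe a computation.
In our proof, that very fact brings the powers of a hard set into $\spec_3$,
and the hierarchy appears when the padding is removed step by step.

The argument gives less information than~\cite{KT15} in one respect:
it does not compare individual classes $\spec_k$ with individual time classes.
Also, it finds a separating set among finitely many powers of $D$ without saying which one.
It would be interesting to have a natural example of a set in $\spec_4-\spec_3$.

\end{document}
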